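# Periodic Long Waves of the Boussinesq Equation as Multiple-Time Solutions of the KdV Hierarchy for All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Boussinesq equation with arbitrary smooth periodic long-wave data, of amplitude $\epsilon^2$ and period $1/\epsilon$. We prove that the solution stays within $O(\epsilon^4)$, for all time, of the sum of a right-moving and a left-moving solution of the KdV hierarchy. Each wave advances in all the slow times at constant rates. These rates come from the linear dispersion relation, corrected by conserved quantities of both waves, and we compute the first correction. For every $n$, keeping the slow times up to $\tau_{2n+1}$ gives an approximation valid for $t=o(\epsilon^{-2n-3})$.

## I. Introduction

The Boussinesq equation

$$u_{tt}-u_{xx}+u_{xxxx}-3(u^2)_{xx}=0 \tag{1}$$

is integrable [1], and its long waves obey the Korteweg–de Vries (KdV) equation on the time scale $\epsilon^{-3}$. Kraenkel, Manna, Montero and Pereira [2] went beyond this scale by giving each equation of the KdV hierarchy its own slow time. They found that when these times are normalized by the linear dispersion relation, the expansion around a KdV solitary wave has no secular terms and reproduces the solitary wave of (1).

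For general waves, the higher equations of the hierarchy have been obtained by formal expansions and normal forms [3, 4]. In the periodic case, Gallone, Ponno and Rink [5] carried such a normal form to third order for the Fermi–Pasta–Ulam chain, with coefficients that are constants of motion. Error estimates for Boussinesq equations on the line hold for $t=O(\epsilon^{-3})$ [6–8], and Hong and Jang [9] extended them by a factor $\log(1/\epsilon)$. For the periodic Toda chain, Bambusi, Kappeler and Paul [10] proved that actions and frequencies approach those of two KdV equations.

Here we prove that the multiple-time description holds for every smooth periodic long wave of (1), with an error estimate that is uniform for all $t\in\mathbb R$. Periodic waves never separate, so the two directions of propagation interact forever. We show that, within the error, the only lasting effect of this interaction is a constant change in the rates of the slow times.

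Instead of expanding order by order, we build the eigenfunction of the Lax operator of (1) from the Floquet solutions of two Hill operators. The proof adapts Krichever's uniqueness argument for Baker–Akhiezer functions [11] and the use of local models in Riemann–Hilbert problems [12]. A different link between this Lax operator and Hill operators, with energy-dependent potentials, is due to McKean [13].

## II. The Multiple-Time Approximation

All functions of $x$ have period $1/\epsilon$. We write $\langle f\rangle$ for the mean, $\partial^{-1}f$ for the mean-zero primitive of $f-\langle f\rangle$, and

$$\|f\|_s=\|f(\cdot/\epsilon)\|_{H^s(\mathbb R/\mathbb Z)},\qquad \Lambda=(1-\partial^2)^{1/2}.$$

Then $\|f_x\|_{s-1}\lesssim\epsilon\|f\|_s$ and $\|\partial^{-1}f\|_{s+1}\lesssim\epsilon^{-1}\|f\|_s$. For $s\ge1$, both $\|f\|_s$ and $\|\Lambda f\|_s$ are algebra norms, uniformly in $\epsilon$.

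We write (1) as the system

$$u_t=w_x,\qquad w_t=(u-u_{xx}+3u^2)_x , \tag{2}$$

and set $u_\sigma=\frac12(u-\sigma\Lambda^{-1}w)$ for $\sigma=\pm$. Then $u=u_++u_-$ and

$$\partial_tu_\sigma=-\sigma\Lambda\partial u_\sigma-\tfrac32\sigma\Lambda^{-1}\partial(u^2). \tag{3}$$

The nonlinearity is locally Lipschitz in $H^s$ for $s\ge1$, so solutions that are continuous in $H^s$ are unique.

The KdV hierarchy consists of the fields $K_j=-2\partial h_{j+1}$, where the homogeneous differential polynomials $h_j$ are defined by

$$h_0=1,\qquad 2\partial h_{j+1}=\tfrac12\partial^3h_j-2v\,\partial h_j-v_xh_j .$$

Thus $h_1=-v/2$, $h_2=(3v^2-v_{xx})/8$, $K_0=v_x$ and $K_1=(v_{xxx}-6vv_x)/4$.

We use three known facts about real potentials of period 1, applied to $V(\xi)=\epsilon^{-2}v(\xi/\epsilon)$.

**(F1)** [14] For potentials of fixed mean there are canonical complex coordinates $(a_n)_{n\ge1}$. For every integer $s\ge0$ they give a bi-analytic diffeomorphism from $H^s$ onto the space $\sum n^{2s+1}|a_n|^2<\infty$. The potentials with a given spectrum of the Hill operator $-\partial^2+V$ form a *torus* $|a_n|=\text{const}$. The $n$-th gap is closed exactly when $a_n=0$.

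**(F2)** [14] The KdV integrals bound the $H^s$ norm on a torus in terms of the $H^s$ norm of any one of its points.

**(F3)** [15] Finite-gap potentials are smooth, and the fields $K_j$ span the tangent spaces of their tori. The function $h(z)$ of Section III is then holomorphic at $z=\infty$.

A vector field on a torus is *constant* if it reads $\dot a_n=i\nu_na_n$ with constant $\nu_n$. Its flow is then called *linear*. The Hamiltonian field of a function of the spectrum is constant on every torus.

**Theorem.** *Let $r\ge3$ be an integer and $M>0$. The following holds for all small $\epsilon$, with threshold and constants depending only on $r$ and $M$. For any real data with $\|u_\pm(0)\|_r\le M\epsilon^2$, the solution of (2) is global, and there are real functions $v_\pm(x,t)$ and even functions $b_\sigma(z)=\sum_j\beta^\sigma_jz^{2j}$ with these properties.*

*(a) Each $v_\sigma$ is a linear flow on a torus, with $\|v_\sigma\|_r\lesssim\epsilon^2$. It solves $\partial_tv_\sigma=X_{b_\sigma}(v_\sigma)$, where $X_b$ is the resummation (11) of $\sum\beta_jK_j$, and*

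$$\sup_{t\in\mathbb R}\|u_\sigma(t)-v_\sigma(t)\|_{r-2}\lesssim\epsilon^4 . \tag{4}$$

*(b) The functions $b_\pm$ depend only on the two tori. They are holomorphic in a fixed neighbourhood of the imaginary axis, where*

$$b_\sigma(z)=-\sigma(1-4z^2)^{1/2}+O(\epsilon^2).$$

*(c) Let $n\ge1$ and $r\ge2n+3$. Let $V_\sigma(\xi,\tau_3,\dots,\tau_{2n+1})$ solve $\partial V/\partial\tau_{2j+1}=K_j(V)$ for $1\le j\le n$, with initial value $\epsilon^{-2}v_\sigma(\xi/\epsilon,0)$. Put $\xi=\epsilon(x+\beta_0^\sigma t)$ and $\tau_{2j+1}=\beta_j^\sigma\epsilon^{2j+1}t$. Then*

$$\|u_\sigma-\epsilon^2V_\sigma\|_{r-2n-3}\lesssim\epsilon^4+\epsilon^{2n+5}|t| . \tag{5}$$

*(d) If $r\ge5$ and $\langle u_\pm(0)\rangle=0$, then*

$$-\sigma\beta_0^\sigma=1+\tfrac52\langle u_\sigma(0)^2\rangle-\tfrac{45}4\langle u_{-\sigma}(0)^2\rangle+O(\epsilon^6). \tag{6}$$

In particular $|u-v_+-v_-|\lesssim\epsilon^4$ for all $x$ and $t$.

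## III. The KdV Hierarchy on a Torus

Fix $L>0$ and consider potentials in the ball $\|v\|_r<L\epsilon^2$. Whenever a torus is mentioned, $v$ is real and its torus lies in this ball.

For $0<\alpha<\pi/2$ let

$$D_\alpha=\{\tfrac12\sin\theta:\ |\mathrm{Re}\,\theta|<\alpha\}.$$

This is the region between the two branches of a hyperbola, and it contains the imaginary axis. The function $c(z)=(1-4z^2)^{1/2}=\cos\theta$ is even and holomorphic there. The product formula for a difference of sines gives

$$|\sin\theta-\sin\theta'|\gtrsim1+|\sin\theta|+|\sin\theta'| \tag{7}$$

when $|\mathrm{Re}\,\theta|\le\pi/2$, $|\mathrm{Re}\,\theta'|\le\pi/3$ and $|\mathrm{Re}(\theta-\theta')|$ is bounded below.

### Floquet solutions

For $z\notin D_{\pi/48}$ and real $k$, we have $|2z+ik|\gtrsim1+|z|+|k|$ by (7). The Riccati equation $y_x+y^2+2zy=v$ is therefore solved by contraction in the form $y=(\partial+2z)^{-1}(v-y^2)$. The solution is holomorphic in $z$ and $v$, and

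$$\|y\|_r\lesssim\epsilon^2/|z|,\qquad\|\Lambda y\|_r\lesssim\epsilon^2 . \tag{8}$$

Put

$$Y=z+y,\qquad \frac1h=\frac{Y(z)-Y(-z)}{2z},\qquad \rho=\langle Y\rangle .$$

Subtracting the Riccati equations at $\pm z$ gives $Y=z/h+h_x/2h$, so $\rho=z\langle1/h\rangle$ is odd in $z$. The function $h$ is a product of two Floquet solutions of $\Psi_{xx}=(v+z^2)\Psi$. Hence $\mathcal J_zh=0$, where

$$\mathcal J_zB=\tfrac12(4z^2-\partial^2)B_x+2vB_x+v_xB .$$

The formal series of $y$ in $1/z$, stopped at $z^{-2n}$, leaves a residual $O(\epsilon^{2n+2}|z|^{-2n})$ in $\|\cdot\|_{r-2n}$. It follows that, for $r-2n\ge1$,

$$\Big\|h-\sum_{j=0}^nh_jz^{-2j}\Big\|_{r-2n}\lesssim\epsilon^{2n+2}|z|^{-2n-2}. \tag{9}$$

Since $h(\partial+2Y)f=(hf)_x+2zf$, varying the Riccati equation gives $\delta\rho=\langle h\,\delta v\rangle/2z$ and $\rho'(z)=\langle h\rangle$. The Floquet exponent $\rho$ depends only on the spectrum. So $\langle h\rangle$ is constant on each torus, and $h_x(z)$ is a constant field. By (9), so are the $K_j$.

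Suppose that $X=\mathcal J_zB$ with $B$ periodic. Then the derivatives in the direction $X$ satisfy

$$\partial_XY=(BY-\tfrac12B_x)_x,\qquad\partial_X(1/h)=(B/h)_x . \tag{10}$$

Indeed, both sides of the first identity solve $(\partial+2Y)f=X$, which has only one periodic solution because $\mathrm{Re}\,\rho\ne0$. The second follows from the first at $\pm z$.

### Summing the hierarchy

As in [16], we generate flows from $h$. Let $b$ be even and holomorphic in a symmetric domain containing $D_{\pi/16}$, and real on the real axis. Assume that the norm $|b|_*=\sup_{D_{\pi/16}}|b(z)|/(1+|z|)$ is finite. Let $\Gamma$ be the positively oriented boundary of $D_{\pi/24}$, and put $g(\zeta)=h(\zeta)-1+v/2\zeta^2$. By (9), $\|g\|_{r-2}\lesssim\epsilon^4|\zeta|^{-4}$. We define

$$X_b(v)=b(0)v_x-\frac1{\pi i}\oint_\Gamma b(\zeta)\,g_x(\zeta)\,\zeta\,d\zeta . \tag{11}$$

The integral converges in $H^{r-3}$, so $X_b$ is a real constant field. Its flow is global, continuous in $H^r$ and $C^1$ in $L^2$.

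For $z$ outside $\Gamma$ let

$$\hat B(z)=-\frac{b(0)v}{2z^2}+\frac1{2\pi i}\oint_\Gamma\frac{b(\zeta)g(\zeta)\,\zeta\,d\zeta}{z^2-\zeta^2},\qquad B=bh-\hat B . \tag{12}$$

In the region $\mathcal U=\mathbb C\setminus\overline D_{\pi/16}$ we have $\|\hat B\|_{r-2}\lesssim\epsilon^2|b|_*|z|^{-2}$. The integral jumps by $bg$ across $\Gamma$, and the poles at $z=0$ cancel. So $B$ extends to an even holomorphic function on the whole domain of $b$.

If $v$ is finite-gap, $\Gamma$ can be closed up to a bounded contour by (F3), and $\hat B$ is holomorphic at infinity. Then $\mathcal J_zB=-\mathcal J_z\hat B$ defines a bounded entire function of $z$. Evaluating it at infinity gives

$$\mathcal J_zB=-\mathcal J_z\hat B=X_b(v). \tag{13}$$

### The phase

Let a bar denote the average over the torus, and let $v(t)$ follow $X_b$. For $z\in\mathcal U$ define

$$\Delta_b=-z\,\overline{\langle\hat B/h\rangle},\qquad\Theta(t,z)=\int_0^t\big(-z\langle\hat B/h\rangle-\Delta_b\big)\,dt',$$

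$$N=\tfrac12\log h+z\,\partial^{-1}(1/h)+\Theta . \tag{14}$$

Then $N_x=y-\langle y\rangle$. For finite-gap $v$, (10) and (13) show that $\Psi=\exp\big(\rho x+(zb+\Delta_b)t+N\big)$ satisfies

$$\Psi_{xx}=(v+z^2)\Psi,\qquad\Psi_t=B\Psi_x-\tfrac12B_x\Psi . \tag{15}$$

We will pass from finite-gap to general potentials as follows. Truncating the sequence $(a_n)$ gives finite-gap potentials $v^j\to v$ in $H^r$. Let also $b^j\to b$. The frequency $\nu_n$ converges whenever $a_n\neq0$, because $X_{b^j}(v^j)\to X_b(v)$ in $L^2$. Hence $v^j(t)\to v(t)$ in $H^r$ for each $t$. Torus averages are integrals over the fixed group of rotations of the $a_n$. By dominated convergence, $\Delta_b$ and $\Theta(t)$ converge in the norm $\sup_{\mathcal U}|z|^{1/2}|\cdot|$.

The phase $\Theta$ is the only quantity in our construction that could grow with time. The next lemma shows that it does not, with no arithmetic condition on the frequencies.

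**Lemma 1.** *For all $t\in\mathbb R$ and $z\in\mathcal U$, $|\Theta(t,z)|\lesssim\epsilon^3|z|^{-3}$.*

*Proof.* It suffices to treat finite-gap tori. Fix $z$ and write $h=h(z)$. By (F3), the constant fields

$$T_\zeta=2h_x(\zeta)=\mathcal J_z\frac{h(\zeta)}{z^2-\zeta^2}\qquad(\zeta^2\neq z^2)$$

span the complexified tangent spaces. So every tangent vector $X$ equals $\mathcal J_zA$ for some periodic $A$. Subtracting a multiple of $h$, we may assume $\langle A\rangle=0$.

The equation $\frac12(4z^2-\partial^2)A_x=X-2vA_x-v_xA$ then gives $\|A\|_1\lesssim\epsilon^{-1}|z|^{-2}\|X\|_0$. In particular $A$ is unique, and $\omega(X)=z\langle A/h\rangle$ defines a smooth one-form on the torus. By (9),

$$|\omega(X)|=|z\langle A(1/h-1)\rangle|\lesssim\epsilon|z|^{-3}\|X\|_0 .$$

This form is closed. To see this, note that $\omega(T_\zeta)=z\langle h(\zeta)/h\rangle/(z^2-\zeta^2)$ up to a constant. With $W=h(\eta)h_x(\zeta)-h_x(\eta)h(\zeta)$, (10) gives

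$$\partial_{T_\eta}\omega(T_\zeta)=\frac z{z^2-\zeta^2}\left[\frac{\langle W/h\rangle}{\zeta^2-\eta^2}-\frac{\langle h(\eta)h_x(\zeta)/h\rangle}{z^2-\eta^2}\right].$$

Subtracting the same expression with $\zeta$ and $\eta$ exchanged leaves

$$z\langle W/h\rangle\left[\frac1{\zeta^2-\eta^2}\Big(\frac1{z^2-\zeta^2}-\frac1{z^2-\eta^2}\Big)-\frac1{(z^2-\zeta^2)(z^2-\eta^2)}\right]=0 .$$

Constant fields commute, so $d\omega=0$.

In the angles $\vartheta_n=\arg a_n$ we therefore have $\omega=\sum\overline{\omega(\partial_{\vartheta_n})}\,d\vartheta_n+d\Phi$, with $\Phi$ single-valued. By (13), $-z\langle\hat B/h\rangle$ differs from $\omega(X_b)$ by a constant. Hence

$$\Theta(t,z)=\Phi(v(t))-\Phi(v(0)).$$

The rescaled potentials $V$ lie in a fixed compact subset of $H^1$. So (F1) gives $\|\partial v/\partial\vartheta_n\|_0\lesssim\epsilon^2n^{1/2}|a_n|$ and $\sum n^3|a_n|^2\lesssim1$, uniformly in the number of gaps. Changing one angle at a time, we find that the oscillation of $\Phi$ is

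$$\lesssim\epsilon^3|z|^{-3}\sum n^{1/2}|a_n|\lesssim\epsilon^3|z|^{-3}.\qquad\square$$

## IV. The Matching Conditions

At $u=w=0$, the Lax pair of (2) has the solutions $\exp(px+\sqrt3p^2t)$, with eigenvalue $\lambda=p^3-p/4$. Long waves are associated with the two critical points of $\lambda$. Near them we use the coordinates

$$p_\sigma(\kappa)=\kappa-\frac{\sigma c(\kappa)}{2\sqrt3}=\frac1{\sqrt3}\sin\Big(\theta-\frac{\sigma\pi}6\Big),\qquad\kappa=\tfrac12\sin\theta .$$

The function $\lambda(p_\sigma)=\sigma\cos3\theta/12\sqrt3$ is even in $\kappa$. The odd parts of $p_\sigma$ and $\sqrt3p_\sigma^2$ are $\kappa$ and $-\sigma\kappa c$. For $\alpha<\pi/6$, the maps $p_\pm$ are injective on $D_\alpha$ and have disjoint images, and $|p_\sigma|\simeq1+|\kappa|$, $|p_\sigma'|\simeq1$ there. Put

$$D=D_{\pi/8},\qquad S=D\setminus\overline D_{\pi/12},\qquad\Omega=\mathbb C\setminus\bigcup_\sigma p_\sigma(\overline D_{\pi/12}).$$

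For a holomorphic function on any of these sets, with values in a Banach space, let $[f]$ be the supremum of $(1+|\text{argument}|)^{1/2}\|f\|$.

**Lemma 2.** *Let $J=(J_+,J_-)$ be holomorphic in $S$ with $[J]<\infty$. There are unique holomorphic functions $J^{\rm out}$ in $\Omega$ and $J^{\rm in}_\pm$ in $D$, with finite norms, such that*

$$J_\sigma(\kappa)=J^{\rm out}(p_\sigma(\kappa))-J_\sigma^{\rm in}(\kappa)\quad\text{in }S .$$

*Moreover $[J^{\rm out}]+[J^{\rm in}]\lesssim[J]$.*

*Proof.* For $\pi/12<\alpha<\pi/8$ let

$$C_\alpha(p)=\frac1{2\pi i}\sum_\sigma\oint_{\partial D_\alpha}\frac{J_\sigma(\kappa)\,dp_\sigma(\kappa)}{p-p_\sigma(\kappa)} .$$

Set $J^{\rm out}=C_\alpha$ outside the contours and $J_\sigma^{\rm in}=C_\alpha\circ p_\sigma$ in $D_\alpha$. Cauchy's formula gives the decomposition.

Divide $S$ into an inner and an outer half along $\partial D_{5\pi/48}$. With $\alpha$ near $\pi/12$, (7) bounds $J^{\rm out}$ everywhere except over the inner half. With $\alpha$ near $\pi/8$, it bounds $J^{\rm in}$ everywhere except on the outer half. The decomposition itself gives the two remaining bounds. Uniqueness follows from Liouville's theorem. $\square$

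Now take two potentials $v_\pm$, and attach the index $\sigma$ to the quantities of Section III. We write $f^{\rm o}(\kappa)=\frac12(f(\kappa)-f(-\kappa))$. We solve three equations, which match the exponent in $x$, the exponent in $t$, and the amplitude.

**The exponent in $x$.** We seek $G=(G_+,G_-)$ with

$$z_\sigma(\kappa)=\kappa+G_\sigma^{\rm o}(\kappa),\qquad J_\sigma=\langle y_\sigma(z_\sigma)\rangle,\qquad G=J^{\rm in}, \tag{16}$$

and put $P=J^{\rm out}$. By (8) and Cauchy's estimates this is a contraction, and $[G]\lesssim\epsilon^2$.

The same argument works with $\pi/7$ in place of $\pi/8$, so $z_\sigma'=1+O(\epsilon^2)$ in $D$. Any two points of $D$ are joined in $D$ by a path of length comparable to their distance. Hence the odd function $z_\sigma$ is injective on $D$. Also $z_\sigma(D)\supset\overline D_{\pi/16}$, and $z_\sigma(\kappa)$ lies in $\mathcal U$, at distance $\gtrsim|\kappa|$ from the boundary, for $\kappa\in S$.

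**The exponent in $t$.** We seek $F=(F_+,F_-)$ with

$$b_\sigma(z_\sigma)=\frac{-\sigma\kappa c(\kappa)+F_\sigma^{\rm o}}{z_\sigma},\qquad J_\sigma=\Delta_{b_\sigma}(z_\sigma),\qquad F=J^{\rm in}, \tag{17}$$

and put $Q=J^{\rm out}$. The first formula defines an even holomorphic function $b_\sigma$ on $z_\sigma(D)$, with $|b_\sigma|_*\lesssim1+[F]$. The map $b\mapsto\Delta_b$ is linear, and $|\Delta_b|\lesssim\epsilon^2|b|_*/|z|$. So (17) is an affine contraction, and $[F]\lesssim\epsilon^2$.

By uniqueness and complex conjugation, $b_\sigma$ is real on the real axis. It depends continuously on $v_\pm$, and only through their tori. The bounds on $F$ and $G$ give $b_\sigma=-\sigma c+O(\epsilon^2)$ in $D_{\pi/16}$. This proves (b).

**The amplitude.** Let $\Theta_\pm$ be any holomorphic functions on $\mathcal U$ with $|\Theta_\sigma|<\epsilon|z|^{-1/2}$, and define $N_\sigma$ by (14). Then $\|\Lambda N_\sigma\|_r\lesssim\epsilon|z|^{-1/2}$. We seek $\varphi=(\varphi_+,\varphi_-)$ with

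$$R_\sigma=\log\Big(1+\frac{y_\sigma(z_\sigma)}{2z_\sigma}\big(1-e^{-2\varphi_\sigma^{\rm o}}\big)\Big),\qquad J_\sigma=N_\sigma(z_\sigma)+R_\sigma,\qquad\varphi=J^{\rm in}, \tag{18}$$

and put $\mu=J^{\rm out}$. By (8) this is a contraction for functions with values in the algebra with norm $\|\Lambda\cdot\|_r$. We obtain $[\varphi]\lesssim\epsilon$ and

$$\|\Lambda R_\sigma\|_r\lesssim\epsilon^3|\kappa|^{-3/2},\qquad\|R_\sigma\|_r\lesssim\epsilon^3|\kappa|^{-5/2}. \tag{19}$$

Equations (16) and (18) also make sense for complex $v_\pm$. Their solutions are holomorphic in $(v,\Theta)$, since they are fixed points of uniform holomorphic contractions.

## V. Back to the Boussinesq Equation

### Finite-gap waves

Let $v_\sigma(t)$ be finite-gap and follow $X_{b_\sigma}$, with $b_\sigma$ from (17). Let $\Theta_\sigma(t)$ be the phases of Section III, which are admissible in (18) by Lemma 1. Define

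$$\psi(x,t,p)=e^{(p+P)x+(\sqrt3p^2+Q)t}\,e^{\mu}. \tag{20}$$

At each $(x,t)$, (18) is a scalar problem whose coefficients are smooth in $(x,t)$. So $\psi$ is smooth in $(x,t)$, by the implicit function theorem.

The three matching conditions say that, for $\kappa\in S$,

$$\psi(x,t,p_\sigma(\kappa))=e^{e_1x+e_2t}\,\big(f_0\Psi_\sigma+f_1\partial\Psi_\sigma\big)\big|_{z=z_\sigma(\kappa)}, \tag{21}$$

where $e_1,e_2,f_0,f_1$ are even and holomorphic in $D$. Explicitly, $e_1$ and $e_2$ are the even parts of $p_\sigma+G_\sigma$ and $\sqrt3p_\sigma^2+F_\sigma$, and $f_0+z_\sigma f_1=e^{\varphi_\sigma}$.

By (F3), $y$, $\hat B$ and $N$ are holomorphic at $z=\infty$. So each of the three functions $J_\sigma$ continues to all large $\kappa\in D$ and tends to zero there. Since $J^{\rm out}=J+J^{\rm in}$, the functions $P$, $Q$ and $\mu$ are holomorphic at $p=\infty$ and vanish there. We expand

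$$Z=\frac{\psi_x}\psi=p+\frac{Z_1}p+\frac{Z_2}{p^2}+\cdots,\qquad\text{and set}\quad u=2Z_1,\quad w=4\sqrt3Z_2+\sqrt3u_x . \tag{22}$$

**Lemma 3.** *The pair $(u,w)$ solves (2).*

*Proof.* Consider all functions obtained from (20) by replacing $e^\mu$ with a function $A$ that is holomorphic in $\Omega$ and meromorphic at infinity. Require that (21) hold with some even holomorphic $f_0,f_1$. Require also that $A,f_0,f_1$ be smooth in $(x,t)$, with all derivatives bounded on bounded sets.

This class is invariant under $\partial_x$ and $\partial_t$, by (15), because $z_\sigma^2$ and $B(z_\sigma)$ are even and holomorphic in $D$. It is also invariant under multiplication by $\lambda$ and by smooth functions of $(x,t)$.

A member with $A=O(1/p)$ vanishes. Indeed, with $f=f_0+z_\sigma f_1$, (21) reads

$$A(p_\sigma)=e^{N}\big(f+yf^{\rm o}/z_\sigma\big).$$

This holds in $S$ and, by continuation, for all large $\kappa\in D$. Solving the equations at $\pm\kappa$ for $f(\pm\kappa)$ gives $f=O(1/\kappa)$. So $f=J^{\rm in}$ for $J_\sigma=A(p_\sigma)-f$. But $[J]\lesssim\epsilon[f]$, so Lemma 2 forces $f=0$ and then $A=0$.

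Now let

$$\mathcal L=\partial^3-\big(\tfrac14+\tfrac32u\big)\partial-\tfrac34u_x-\tfrac{\sqrt3}4w,\qquad\mathcal A=\sqrt3(\partial^2-u).$$

We have $\psi_{xx}/\psi=Z_x+Z^2$ and $\psi_{xxx}/\psi=Z_{xx}+3ZZ_x+Z^3$. By (22), both $(\mathcal L-\lambda)\psi/\psi$ and $(\psi_t-\mathcal A\psi)/\psi$ are $O(1/p)$. Therefore $\mathcal L\psi=\lambda\psi$ and $\psi_t=\mathcal A\psi$. It follows that the operator

$$\mathcal L_t-[\mathcal A,\mathcal L]=-\tfrac32(u_t-w_x)\partial-\tfrac34(u_t-w_x)_x-\tfrac{\sqrt3}4\big(w_t-(u-u_{xx}+3u^2)_x\big)$$

annihilates $\psi$ for every $p$. Since $Z$ is not constant in $p$, both of its coefficients vanish. $\square$

### A formula for the solution

By (16) and (18), $Z-p=P+\mu_x$ is the outer part of $y_\sigma(z_\sigma)+\partial R_\sigma$. Write

$$y_\sigma(z_\sigma)=(\partial+2\kappa)^{-1}v_\sigma+\mathcal E_\sigma .$$

The integral form of the Riccati equation and $|z_\sigma-\kappa|\lesssim\epsilon^2|\kappa|^{-1/2}$ give $\|\mathcal E_\sigma\|_r\lesssim\epsilon^4|\kappa|^{-5/2}$.

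On each Fourier mode the first term has a single pole, at $\kappa=-\partial/2$. Its outer part is therefore

$$\frac12\sum_\sigma\Big(p+\frac\partial2+\frac{\sigma\Lambda}{2\sqrt3}\Big)^{-1}d_\sigma v_\sigma,\qquad d_\sigma=p_\sigma'(-\partial/2)=1-\frac{\sigma\partial}{\sqrt3\,\Lambda}.$$

Let $p\to+\infty$ in the Cauchy integral of the remaining terms. Their contributions to $Z_1$ and $Z_2$ are

$$\tilde Z_{j+1}=\frac1{2\pi i}\sum_\sigma\Big(\oint\mathcal E_\sigma\,p_\sigma^j\,dp_\sigma+\partial\oint R_\sigma\,p_\sigma^j\,dp_\sigma\Big),\qquad j=0,1 .$$

So (22) becomes

$$u_\sigma=d_\sigma v_\sigma+\mathcal N_\sigma(v,\Theta),\qquad\mathcal N_\sigma=\tilde Z_1-\sqrt3\,\sigma\Lambda^{-1}\big(2\tilde Z_2+\partial\tilde Z_1\big). \tag{23}$$

The right side is defined and holomorphic for all $(v,\Theta)$ allowed in (18), whether or not $v_\pm$ are finite-gap. By (19) and the bound on $\mathcal E$,

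$$\|\tilde Z_1\|_r+\|\Lambda^{-1}\tilde Z_2\|_r\lesssim\epsilon^3,\qquad\|\tilde Z_1\|_{r-1}+\|\tilde Z_2\|_{r-1}\lesssim\epsilon^4 .$$

Consequently

$$\|\mathcal N_\sigma\|_r\lesssim\epsilon^3,\qquad\|\mathcal N_\sigma\|_{r-1}\lesssim\epsilon^4 . \tag{24}$$

### Arbitrary data

Using (F2), choose $L$ so that the ball of radius $L\epsilon^2$ contains every torus that meets the ball of radius $3M\epsilon^2$. By (24) and Cauchy's estimates, $\mathcal N(\cdot,0)$ has Lipschitz constant $O(\epsilon)$ on the ball of radius $2M\epsilon^2$. The symbol of $d_\sigma$ has modulus at least 1. Hence the equations

$$v_\sigma=d_\sigma^{-1}\big(u_\sigma(0)-\mathcal N_\sigma(v,0)\big)$$

have a unique solution in that ball, and it is real by conjugation symmetry.

Take this solution as $v(0)$. Determine $b_\pm$ from (17), let $v_\sigma(t)$ follow $X_{b_\sigma}$, and define $u_\sigma(t)$ by (23) with the phases $\Theta(t)$. By Lemma 1 this is possible for all $t$. The result is continuous in $H^r$ and has the prescribed initial value, because $\Theta(0)=0$.

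Approximate $v(0)$ by finite-gap potentials as in Section III. By Lemma 3 the corresponding functions $u^j_\sigma$ solve (3). They converge to $u_\sigma(t)$ boundedly in $H^r$ for each $t$, so the Duhamel form of (3) passes to the limit. By uniqueness, (23) is the solution of the Cauchy problem for all time.

Finally, the symbols of $d_\sigma$ and of the translation $e^{-\sigma\partial/\sqrt3}$ differ by $O(k^2)$. With (24) this gives

$$\|u_\sigma(t)-v_\sigma(\cdot-\sigma/\sqrt3,t)\|_{r-2}\lesssim\epsilon^4\qquad\text{for all }t .$$

Translations preserve the tori and commute with $X_b$. Renaming the translated function $v_\sigma$ proves (a).

## VI. Relation to the Linear Dispersion Relation

Insert (9), with terms up to $h_{n+1}$, into (11). For $j\ge1$ the residue theorem gives $\frac1{2\pi i}\oint_\Gamma b\,\zeta^{-2j-1}d\zeta=\beta_j$. Hence

$$X_b=\sum_{j=0}^n\beta_jK_j+X',\qquad\|X'\|_{r-2n-3}\lesssim\epsilon^{2n+5}$$

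on the whole torus. All these fields are constant, so their flows commute. Thus $v_\sigma(t)$ is obtained from $\epsilon^2V_\sigma$ by following $X'$ for a time $t$ within the torus. This moves it by $O(\epsilon^{2n+5}|t|)$, which proves (c).

Under the substitution $z=ik/2$, the leading term of $b_\sigma$ becomes the linear phase velocity $(1+k^2)^{1/2}$, up to sign. For the right-moving wave it gives

$$v_t=-v_x+2K_1+2K_2+4K_3+\cdots .$$

This is the normalization of the slow times found in [2]. We now compute the first departure from it.

Assume the hypotheses of (d), and put $m_\sigma=\langle v_\sigma\rangle$ and $q_\sigma=\langle v_\sigma^2\rangle$. Both are $O(\epsilon^4)$, by (4). Equations (9) and (12) give

$$\hat B=\frac{\beta_0h_1+\beta_1h_2}{z^2}+\frac{\beta_0h_2}{z^4}+O(\epsilon^6|z|^{-2}),$$

and by (b), $\beta_0=-\sigma+O(\epsilon^2)$ and $\beta_1=2\sigma+O(\epsilon^2)$. Up to errors $O(\epsilon^6)$ in the norm $[\cdot]$, the functions $J_\sigma$ in (16) and (17) are therefore

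$$\frac{m_\sigma}{2\kappa}-\frac{q_\sigma}{8\kappa^3}\qquad\text{and}\qquad-\sigma\Big(\frac{2m_\sigma+3q_\sigma}{4\kappa}-\frac{q_\sigma}{8\kappa^3}\Big).$$

Let $\gamma=\sigma/\sqrt3$ and $\ell=p+\gamma/2$, so that $\ell=\kappa+\gamma\kappa^2+\gamma\kappa^4+\cdots$ at $p=p_\sigma(\kappa)$. Placing $\kappa^{-1}$ or $\kappa^{-3}$ in the component $\sigma$, and zero in the other, we obtain the following splittings.

| $J_\sigma$ | $J^{\rm out}$ | $(J_\sigma^{\rm in})'(0)$ | $(J_{-\sigma}^{\rm in})'(0)$ |
|---|---|---|---|
| $\kappa^{-1}$ | $\ell^{-1}$ | $1/3$ | $-3$ |
| $\kappa^{-3}$ | $\ell^{-3}+3\gamma\ell^{-2}$ | $7/3$ | $-45$ |

Hence, up to $O(\epsilon^6)$,

$$G_\sigma'(0)=\frac{m_\sigma}6-\frac{7q_\sigma}{24}-\frac{3m_{-\sigma}}2+\frac{45q_{-\sigma}}8,$$

$$-\sigma F_\sigma'(0)=\frac{m_\sigma}6-\frac{q_\sigma}{24}+\frac{3m_{-\sigma}}2-\frac{27q_{-\sigma}}8 .$$

By (17), $\beta_0^\sigma(1+G_\sigma'(0))=-\sigma+F_\sigma'(0)$, and so

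$$-\sigma\beta_0^\sigma=1+3m_{-\sigma}+\tfrac14q_\sigma-9q_{-\sigma}+O(\epsilon^6). \tag{25}$$

The means of $Z_1$ and $Z_2$ are the coefficients of $p^{-1}$ and $p^{-2}$ in $P$. The error in the function $J_\sigma$ of (16) is $O(\epsilon^6|\kappa|^{-5/2})$, so these coefficients can also be read from the table. By (22), up to $O(\epsilon^6)$,

$$\langle u\rangle=m_++m_-,\qquad\langle w\rangle=-\sum_\sigma\sigma\big(m_\sigma+\tfrac32q_\sigma\big).$$

Both means vanish, so $m_{-\sigma}=\frac34(q_\sigma-q_{-\sigma})+O(\epsilon^6)$. Also $q_\sigma=\langle u_\sigma(0)^2\rangle+O(\epsilon^6)$ by (4). Substituting into (25) gives (6), and the Theorem is proved.

The coefficient $-9$ in (25) has a simple check. A characteristic $dx/dt=(1+6u)^{1/2}$ that crosses a left-moving wave $u(x+t)$ of mean zero has average speed

$$\big\langle(1+\sqrt{1+6u})^{-1}\big\rangle^{-1}-1=1-9\langle u^2\rangle+\cdots .$$

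## VII. Final Comments

For periodic long waves of (1), the KdV hierarchy accounts for all secular effects. Formula (23) expresses the exact solution through two linear flows on KdV tori and a phase that stays bounded for all time. The corrections to the linear dispersion relation are built from spatial averages. Such averages vanish for a localized wave, which explains why they do not appear in [2].

The initial value $v_\sigma(0)$ differs from $u_\sigma(0)$ by $O(\epsilon^4)$, but this adjustment is needed only to determine the frequencies. The maps in (F1) are Lipschitz on compact subsets of $H^{r-2}$. So (4) remains true for the linear flow that has the same frequencies and starts exactly at $u_\sigma(0)$. In particular, each component of the solution stays forever within $O(\epsilon^4)$ of the KdV torus through its own initial value.

The constants are obtained for a fixed period in the slow variable, and we do not treat the limit of infinite period. The proof also relies on the Lax pair of (1). For a nonintegrable equation, the obstacles described in [4, 5] are expected to limit the order to which such a description can hold.
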